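\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Cdim}{\operatorname{Confdim}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
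\newtheorem{quesintro}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarkintro}{Remark}
\numberwithin{equation}{section}

\title[Strictly GHC-regular groups of large conformal dimension]{Anti-de Sitter strictly GHC-regular groups \\ of arbitrarily large conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\geq 4$, we show that the $\AdS^{d,1}$ strictly GHC-regular groups fall into infinitely many quasi-isometry classes: the conformal dimension of their boundaries is unbounded. Moreover, every hyperbolic group with one-dimensional boundary embeds quasi-isometrically in one of them, and this fails for two-dimensional boundaries.

The examples are obtained by reflecting a piece of an arithmetic hyperbolic manifold in tilted mirrors. The same construction gives, for every $d\geq4$, groups whose space of strictly GHC-regular characters has arbitrarily many connected components.
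\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\geq2$, and write $\R^{d,2}$ for $\R^{d+2}$ with a symmetric bilinear form $\ip{\cdot}{\cdot}$ of signature $(d,2)$. The negative lines form the \emph{anti-de Sitter space} $\AdS^{d,1}$, on which $\PO_{d,2}(\R)$ acts by isometries, and the isotropic lines form its boundary. A subset of the boundary is \emph{acausal} if it has a lift to $\R^{d,2}$ in which any two noncollinear vectors have negative product.

A discrete subgroup $\G$ of $\PO_{d,2}(\R)$ is an \emph{$\AdS^{d,1}$ strictly GHC-regular group} if it preserves an acausal topological $(d-1)$-sphere $\Lambda$ and acts cocompactly on the convex hull of $\Lambda$ in $\AdS^{d,1}$. A faithful representation onto such a group is also called strictly GHC-regular. In this situation $\G$ is Gromov-hyperbolic, its Gromov boundary is identified with $\Lambda$, and its inclusion is $P_1$-Anosov (see Barbot--M\'erigot \cite{BM}, Danciger--Gu\'eritaud--Kassel \cite{DGK} and Beyrer--Kassel \cite{BK}).

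\medskip

The basic examples are the uniform lattices of $\PO_{d,1}(\R)$. Barbot and M\'erigot \cite{BM} conjectured that no other abstract groups occur (see also \cite{survey}). Lee and Marquis \cite{LM} disproved this for $4\leq d\leq 8$, by finding strictly GHC-regular Coxeter groups which are not quasi-isometric to any symmetric space. Monclair, Schlenker and Tholozan \cite{MST} then obtained counterexamples for all $d\geq 4$, using Gromov--Thurston manifolds \cite{GT}.

These results separate the new groups from lattices, but they do not separate them from one another. Indeed, the quasi-isometry classification of Gromov--Thurston manifolds is poorly understood (see Sisto--Viaggi \cite{SV}). This leaves the following:

\begin{quesintro}\label{que:main}
For a given $d$, how many quasi-isometry classes of $\AdS^{d,1}$ strictly GHC-regular groups are there?
\end{quesintro}

Recall that the \emph{conformal dimension} $\Cdim\partial G$ of the boundary of a hyperbolic group $G$ is the infimum of the Hausdorff dimensions of the metrics on $\partial G$ quasisymmetric to a visual metric. It is finite, and it does not decrease under quasi-isometric embeddings of hyperbolic groups (see \cite{MT}). We use it to answer Question \ref{que:main} in every dimension.

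\begin{theointro}\label{thm:main}
For every $d\geq4$, there are $\AdS^{d,1}$ strictly GHC-regular groups whose boundaries have arbitrarily large conformal dimension. In particular, these groups fall into infinitely many quasi-isometry classes.
\end{theointro}

\begin{remarkintro}
The range of $d$ is optimal. A strictly GHC-regular group is virtually the fundamental group of a closed aspherical $d$-manifold. For $d=2,3$ it is therefore quasi-isometric to $\Hb^d$, by uniformization and geometrization. Note also that only finitely many rank one symmetric spaces have dimension $d$, so all but finitely many of the classes in Theorem \ref{thm:main} contain no uniform lattice of a semi-simple Lie group. Thus Theorem \ref{thm:main} contains the main theorem of \cite{LM} and its extension to all $d\geq 4$.
\end{remarkintro}

\begin{remarkintro}
Very recently, Ma \cite{Ma} constructed infinitely many quasi-isometry classes of abstract hyperbolic Coxeter groups with boundary $\Sb^3$. As we do, he uses quasiconvex subgroups of large conformal dimension. His construction is four-dimensional and does not provide representations into $\PO_{4,2}(\R)$.
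\end{remarkintro}

For $p\geq5$ and $n\geq3$, consider \emph{Bourdon's group}
$$
B_{p,n}=\langle\, r_i,\ i\in\Z/p\Z \mid r_i^n=[r_i,r_{i+1}]=1\,\rangle .
$$
It is hyperbolic and its boundary is a Menger curve. Bourdon \cite{Bou} (see also \cite{MT}) proved that
\begin{equation}\label{eq:bourdon}
\Cdim\partial B_{p,n}=1+\frac{\log(n-1)}{\operatorname{arccosh}\frac{p-2}{2}} .
\end{equation}
So Theorem \ref{thm:main} follows from:

\begin{theointro}\label{thm:bourdon}
For all $d\geq4$ and $m,n\geq3$, the group $B_{2m,n}$ is isomorphic to a quasiconvex subgroup of an $\AdS^{d,1}$ strictly GHC-regular group.
\end{theointro}

The proof has three steps. First, we realize a finite extension of $B_{2m,n}$ as a reflection group of $\AdS^{d,1}$. Its mirrors cut a fixed copy of $\Hb^d$, not always orthogonally, along hyperplanes which are defined over a number field. Second, we add all the mirrors which are congruent to the given ones modulo a large integer. They cut out a polyhedron $X\subset\Hb^d$ with a cocompact group of symmetries, and the reflected copies of $X$ form a complete spacelike hypersurface. Third, we show that the boundary of this hypersurface is acausal. The polyhedron $X$ may have infinitely many facets, and this is why no bound on $d$ appears. The last two steps are stated in general form in Theorem \ref{thm:closing}.

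\medskip

Theorem \ref{thm:bourdon} suggests asking which coarse geometries can be found inside strictly GHC-regular groups of a fixed dimension. In terms of the topological dimension of the boundary, the answer is as follows.

\begin{theointro}\label{thm:universal}
Let $d\geq2$ and $k\geq1$. The following are equivalent:
\begin{enumerate}
\item every hyperbolic group $G$ with $\dim\partial G\leq k$ embeds quasi-isometrically in some $\AdS^{d,1}$ strictly GHC-regular group;
\item $d\geq4$ and $k=1$.
\end{enumerate}
\end{theointro}

Here the embeddings are maps of metric spaces and need not be homomorphisms.

\medskip

Finally, let $\chi^{\mathrm s}(\G,\PO_{d,2}(\R))$ be the space of conjugacy classes of strictly GHC-regular representations of $\G$. For $d=4$ and $d=6$, Lee and Marquis \cite{LM} found groups for which this space is disconnected. Our construction gives:

\begin{theointro}\label{thm:disconnected}
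For every $d\geq4$ and $k\geq1$, there is a hyperbolic group $\G$ such that $\chi^{\mathrm s}(\G,\PO_{d,2}(\R))$ has at least $k$ connected components.
\end{theointro}

Barbot \cite{Bar} asked whether this space is connected when $\G$ is a lattice of $\PO_{d,1}(\R)$. We do not settle that question.

\section{Spacelike graphs and crowns}\label{sec:graphs}

We write vectors of $\R^{d,2}$ as $x=(u,v)\in\R^d\times\R^2$, with $\ip xx=|u|^2-|v|^2$. Throughout, $|\cdot|$ is the Euclidean norm. Let $(z,e)$ be the standard basis of the factor $\R^2$. We set $\Qc=\{x\mid\ip xx=-1\}$ and let $\Hb^d$ be the component of $\Qc\cap e^\perp$ containing $z$.

To $x=(u,v)\in\Qc$ we associate the point $\bar x=(u,1)/|v|$ of the open upper hemisphere of $\Sb^d$ and the point $\theta(x)=v/|v|$ of $\Sb^1$. Then
\begin{equation}\label{eq:conformal}
\ip x{x'}+1=|v|\,|v'|\,\big(\bar x\cdot\bar x'-\theta(x)\cdot\theta(x')\big).
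\end{equation}
Let $\pr:\Qc\to\Hb^d$ be the map $(u,v)\mapsto(u,|v|z)$. The metric of $\Qc$ is $\pr^*g_{\Hb^d}-|v|^2d\theta^2$. So $\pr$ is a submersion with timelike fibers, and it does not decrease the length of spacelike curves.

\medskip

A \emph{spacelike graph} is a subset $M\subset\Qc$ such that $\pr:M\to\Hb^d$ is bijective and $\ip x{x'}<-1$ for all distinct $x,x'\in M$. By \eqref{eq:conformal}, this means that $M$ is the graph of a map $\bar x\mapsto\theta$ which strictly decreases spherical distances. This map has a $1$-Lipschitz extension to the equator $\Sb^{d-1}$, and we define the \emph{boundary cone}
$$
\Cc=\{\,t\,(u,\theta(u))\mid u\in\Sb^{d-1},\ t>0\,\}.
$$
Its elements are the non-zero limits of sequences $t_jx_j$ with $x_j\in M$ and $t_j\to0^+$. In particular, every element of $\Or_{d,2}(\R)$ preserving $M$ preserves $\Cc$. We shall use three properties.
\begin{itemize}
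\item[(G1)] A non-zero isotropic vector $\xi$ lies in $\Cc$ if and only if $\ip\xi\eta\leq0$ for all $\eta\in\Cc$.
\item[(G2)] We have $\ip x\xi<0$ for all $x\in M$ and $\xi\in\Cc$.
\item[(G3)] If $\ip yy<0$, then there is $x\in M$ with $-\ip xy\leq\sqrt{-\ip yy}$.
\end{itemize}
The ``only if'' part of (G1) is the Lipschitz condition. Property (G2) holds because $\theta$ strictly shortens the first half of the geodesic from $\bar x$ to a point of the equator. For the ``if'' part of (G1), pair $\xi$ with the vector of $\Cc$ having the same coordinate $u$. For (G3), scale $y$ into $\Qc$ and do the same with $M$.

\begin{definition}
A \emph{crown} in $\Cc$ is a quadruple $\xi,\xi',\eta,\eta'\in\Cc$ such that $\ip\xi{\xi'}=\ip\eta{\eta'}=-1$ and both $\xi,\xi'$ are orthogonal to both $\eta,\eta'$.
\end{definition}

The role of crowns was discovered by Barbot \cite{Bar} and developed by Beyrer--Kassel \cite{BK}. We include a short proof of the criterion that we need.

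\begin{proposition}\label{prop:crown}
Let $\G<\Or_{d,2}(\R)$ act properly discontinuously and cocompactly on a spacelike graph $M$. If $\Cc$ contains no crown, then $\G$ projects isomorphically onto a strictly GHC-regular group.
\end{proposition}

\begin{proof}
The group $\G$ is discrete and does not contain $-\mathrm{Id}$. By (G2), the projectivization $\Lambda$ of $\Cc$ is a $(d-1)$-sphere. Choose a compact set $K\subset M$ with $\G K=M$. By (G2) and compactness, there is $C>0$ such that $|\xi|\leq-C\ip x\xi$ for all $x\in K$ and $\xi\in\Cc$. Together with (G3), this shows that if $y=\sum_i\xi_i$ is a finite sum of elements of $\Cc$ with $\ip yy<0$, then
\begin{equation}\label{eq:bounded}
\sum\nolimits_i|\gamma\xi_i|\leq C\sqrt{-\ip yy}\qquad\text{for some }\gamma\in\G .
\end{equation}
In particular, $\G$ acts cocompactly on the convex hull of $\Lambda$ in $\AdS^{d,1}$.

It remains to show that $\Lambda$ is acausal. Suppose that $\xi,\eta\in\Cc$ are orthogonal and noncollinear. By (G1) and (G2), the isotropic plane which they span meets $\Cc\cup\{0\}$ in a closed convex cone containing no line. We may assume that $\xi$ and $\eta$ generate its extremal rays. For $\varepsilon>0$, the isotropic vector $\xi-\varepsilon\eta$ is then not in $\Cc$. So (G1) gives $\eta'\in\Cc$ with $\ip\eta{\eta'}=-1$ and $|\ip\xi{\eta'}|<\varepsilon$. Symmetrically, there is $\xi'\in\Cc$ with $\ip\xi{\xi'}=-1$ and $|\ip\eta{\xi'}|<\varepsilon$. For large $t$, the Gram matrix of
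$$
(t\xi,\ t^{-1}\xi',\ t\eta,\ t^{-1}\eta')
$$
is entrywise $\varepsilon$-close to that of a crown. By \eqref{eq:bounded}, an element of $\G$ moves this quadruple into a bounded set independent of $\varepsilon\leq1$. Letting $\varepsilon\to0$ along a subsequence, we obtain a crown in $\Cc$, a contradiction.
\end{proof}

\section{Reflection groups with tilted mirrors}\label{sec:closing}

A \emph{unit vector} is a vector $\alpha\in\R^{d,2}$ with $\ip\alpha\alpha=1$. It defines the reflection $\sigma_\alpha(x)=x-2\ip x\alpha\alpha$. The \emph{trace} $\alpha^0$ of $\alpha$ is its orthogonal projection to $e^\perp$. We have
\begin{equation}\label{eq:trace}
\ip{\alpha^0}{\beta^0}=\ip\alpha\beta+\ip\alpha e\ip\beta e .
\end{equation}
So $\alpha^0$ is spacelike, and $H_\alpha=\Hb^d\cap\alpha^\perp$ is a hyperplane of $\Hb^d$. The reflection $\sigma_\alpha$ fixes $H_\alpha$ pointwise, but it preserves $\Hb^d$ only when $\alpha=\alpha^0$.

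Two unit vectors $\alpha,\beta$ are \emph{ultraparallel} if $H_\alpha$ and $H_\beta$ are at positive distance, that is, if $\ip{\alpha^0}{\beta^0}^2>\ip{\alpha^0}{\alpha^0}\ip{\beta^0}{\beta^0}$. Otherwise they \emph{cross}. By \eqref{eq:trace}, two unit vectors of a positive definite subspace always cross. In particular, orthogonal unit vectors cross.

\begin{definition}\label{def:admissible}
A finite set $\Phi=-\Phi$ of unit vectors is \emph{admissible} if the following hold:
\begin{itemize}
\item[(A0)] There are a totally real number field $F\subset\R$, $F\neq\Q$, and a basis of $e^\perp$ in which the traces of the elements of $\Phi$ and the form $q=\ip\cdot\cdot|_{e^\perp}$ have coefficients in $F$. Moreover, the conjugate of $q$ under each non-identity embedding $F\to\R$ is positive definite.
\item[(A1)] If $\alpha,\beta\in\Phi$ cross, then $\sigma_\alpha(\beta)\in\Phi$. Every set of pairwise crossing elements of $\Phi$ spans a positive definite subspace.
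\item[(A2)] There are no two ultraparallel pairs $\{\alpha,\alpha'\}$, $\{\beta,\beta'\}$ in $\Phi$ such that both $\alpha,\alpha'$ are orthogonal to both $\beta,\beta'$.
\end{itemize}
\end{definition}

A \emph{chamber} of $\Phi$ is the closure of a component of $\Hb^d\smallsetminus\bigcup_{\alpha\in\Phi}H_\alpha$. By (A1), the hyperplane $H_\alpha$ determines $\alpha\in\Phi$ up to sign. So each facet of a chamber $P$ lies in $H_\alpha$ for a unique $\alpha\in\Phi$ with $\ip\cdot\alpha\leq0$ on $P$. We denote by $S_P$ the set of these vectors.

\begin{theorem}\label{thm:closing}
Let $\Phi$ be admissible, let $P$ be a chamber of $\Phi$, and let $W_P$ be the group generated by $(\sigma_s)_{s\in S_P}$. Then the following hold:
\begin{enumerate}
\item these reflections form a Coxeter system, in which $\sigma_s\sigma_{s'}$ has infinite order whenever $s$ and $s'$ are ultraparallel;
\item the group $W_P$ is a quasiconvex subgroup of an $\AdS^{d,1}$ strictly GHC-regular group.
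\end{enumerate}
\end{theorem}

\begin{remark}
Controlling the intersections of hyperplanes by congruence conditions is a classical technique; see Gromov--Thurston \cite{GT}, Charney--Davis \cite{CD} and Bergeron--Haglund--Wise \cite{BHW}. Spacelike hypersurfaces made of arithmetic hyperbolic pieces appear in \cite{MST}, where the pieces meet along a single stratum of codimension two. A related tilting of two walls of a polytope, in conformal geometry, is used by Douba \cite{Dou}.
\end{remark}

The rest of this section proves Theorem \ref{thm:closing}.

\subsection{Adding congruent mirrors}\label{sec:congruent}

Let $\mathcal O_F$ be the ring of integers of $F$, and let $\Lc$ be the $\mathcal O_F$-span of the basis in (A0). After dividing the basis by an integer, we may assume that $\Lc$ contains the traces of all elements of $\Phi$. Fix an integer $D\geq 1$ with $D\ip\Lc\Lc\subset\mathcal O_F$. Since $q$ has a definite conjugate, it has no non-zero isotropic vector over $F$. For an integer $N\geq1$, we set
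$$
\Psi=\{\,\psi\in\Phi+N\Lc\mid\ip\psi\psi=1\,\}.
$$
If $\psi\in\alpha+N\Lc$ with $\alpha\in\Phi$, we call $\alpha$ the \emph{type} of $\psi$. It is unique when $N$ is large. Note that $\ip\psi e=\ip\alpha e$, hence $\ip{\psi^0}{\psi^0}=\ip{\alpha^0}{\alpha^0}$.

Let $G_N$ be the group of isometries of $\Hb^d$ which preserve $\Lc$ and act trivially on $\Lc/N\Lc$. We extend its action to $\R^{d,2}$ by fixing $e$. It preserves $\Psi$, and it is a uniform lattice of $\mathrm{Isom}(\Hb^d)$ by (A0) (see Chapter 6 of \cite{Mor}).

\begin{lemma}\label{lem:congruence}
Let $\mathcal B\subset\Hb^d$ be a closed ball. For all large $N$, the following hold:
\begin{enumerate}
\item the family $(H_\psi)_{\psi\in\Psi}$ is locally finite;
\item if $\psi\in\Psi\smallsetminus\Phi$, then $H_\psi$ does not meet $\mathcal B$;
\item the set $\Psi$ satisfies \textup{(A1)} and \textup{(A2)}.
\end{enumerate}
\end{lemma}

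\begin{proof}
The numbers $\ip{\psi^0}{\psi^0}$, $\psi\in\Psi$, take finitely many values. So the non-identity conjugates of the vectors $\psi^0$ are bounded, independently of $N$. If $H_\psi$ meets a given compact set, then $\psi^0$ is bounded too. Only finitely many vectors of $\Lc$ are bounded in all embeddings, which proves (1).

\medskip

We claim that, given $R>0$, the following holds for large $N$ and all $\psi,\psi'\in\Psi$ of types $\alpha,\alpha'$:
\begin{equation}\label{eq:rigid}
\operatorname{dist}(H_\psi,H_{\psi'})\leq R\quad\Longrightarrow\quad\ip\psi{\psi'}=\ip\alpha{\alpha'}.
\end{equation}
Indeed, the number $\delta=\ip\psi{\psi'}-\ip\alpha{\alpha'}=\ip{\psi^0}{\psi'^{\,0}}-\ip{\alpha^0}{\alpha'^{\,0}}$ lies in $\frac ND\mathcal O_F$. Its non-identity conjugates are bounded independently of $N$, and $\delta$ itself is bounded in terms of $R$ and $\Phi$. For large $N$, the algebraic integer $D\delta/N$ thus has norm of absolute value less than $1$, so it vanishes. Note that when the conclusion of \eqref{eq:rigid} holds, we also have $\operatorname{dist}(H_\psi,H_{\psi'})=\operatorname{dist}(H_\alpha,H_{\alpha'})$.

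\medskip

To prove (2), take $R$ so large that $\mathcal B$ lies in the $R$-neighborhood of each $H_\alpha$, $\alpha\in\Phi$. If $\psi$ has type $\alpha$ and $H_\psi$ meets $\mathcal B$, then $\ip\psi\alpha=1$ by \eqref{eq:rigid}. So $\psi-\alpha\in\Lc$ is isotropic, and $\psi=\alpha$.

\medskip

We now prove (A1) for $\Psi$. If $\psi,\psi'$ cross, then their types $\alpha,\alpha'$ cross and have the same product. The number $2\ip\alpha{\alpha'}$ lies in $F$, because the traces of $\alpha$, $\alpha'$ and $\sigma_\alpha(\alpha')$ are defined over $F$. It is an algebraic integer: by (A1), the set $\Phi\cap\mathrm{span}(\alpha,\alpha')$ is a finite root system, so the angle between $\alpha$ and $\alpha'$ is a rational multiple of $\pi$. It follows that $\sigma_\psi(\psi')\in\sigma_\alpha(\alpha')+N\Lc$, and so $\sigma_\psi(\psi')\in\Psi$.

Next, let $\psi_1,\dots,\psi_k$ cross pairwise. Their types $\alpha_1,\dots,\alpha_k$ have the same Gram matrix and span a positive definite subspace. It is enough to show that every linear relation between the $\alpha_i$ holds between the $\psi_i$. The trace map is injective on a positive definite subspace, so the space of these relations is defined over $F$. If $\sum c_i\alpha_i=0$ with $c_i\in F$, then $\sum c_i\psi_i=\sum c_i(\psi_i-\alpha_i)$ is an isotropic vector of $e^\perp$ defined over $F$. Hence it is zero.

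\medskip

Finally we prove (A2) for $\Psi$. By \eqref{eq:rigid} with $R=1$, there is $\varepsilon>0$, independent of the large integer $N$, such that the hyperplanes of any ultraparallel pair in $\Psi$ are at distance at least $\varepsilon$. A geodesic segment joining two such hyperplanes passes within distance $R_0=\operatorname{arctanh}(1/\cosh\frac\varepsilon2)$ of the midpoint of their common perpendicular. So any two hyperplanes meeting both of them are at distance at most $2R_0$. If two ultraparallel pairs in $\Psi$ were orthogonal to each other, then the four hyperplanes would be pairwise at distance at most $2R_0$. By \eqref{eq:rigid} with $R=2R_0$, their types would contradict (A2) for $\Phi$.
\end{proof}

Choose a ball $\mathcal B$ whose interior meets $P$ and every facet of $P$, and fix $N$ as in Lemma \ref{lem:congruence}. Let $X$ be the chamber of $\Psi$ containing $P\cap\mathcal B$, and put $S=S_X$. Then $S_P\subset S$. The stabilizer $\G_X$ of $X$ in $G_N$ acts cocompactly on $X$, since $G_N$ is cocompact on $\Hb^d$ and a compact set meets only finitely many chambers.

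\subsection{Developing the chamber}

Let $x\in X$, and put $S_x=S\cap x^\perp$. By Lemma \ref{lem:congruence}, the set $\Psi_x=\Psi\cap x^\perp$ is a finite root system (not necessarily crystallographic) spanning a positive definite subspace of the Minkowski space $x^\perp$. Choose a timelike vector $\nu\in x^\perp$ orthogonal to $\Psi_x$. The projection along $\nu$ is a linear isomorphism from $T_x\Hb^d$ onto the Euclidean space $x^\perp\cap\nu^\perp$, and it preserves the products with elements of $\Psi_x$. So it maps the tangent cone
$$
K_x=\{y\in T_x\Hb^d\mid\ip ys\leq0\text{ for all }s\in S_x\}
$$
of $X$ onto a Weyl chamber of $\Psi_x$. In particular, $S_x$ is a system of simple roots of $\Psi_x$.

Let $W$ be the Coxeter group with one generator for each $s\in S$, where $m_{ss'}$ is the order of $\sigma_s\sigma_{s'}$ if the corresponding facets of $X$ meet, and $m_{ss'}=\infty$ otherwise. The special subgroup $W_x$ generated by $S_x$ is then the finite reflection group of $\Psi_x$. The group $\G_X$ permutes $S$, and we obtain a homomorphism
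$$
\rho:\G:=W\rtimes\G_X\longrightarrow\Or_{d,2}(\R)
$$
which sends each generator $s$ to $\sigma_s$ and is the inclusion on $\G_X$.

Let $\Uc=(W\times X)/\!\sim$, where $(w,x)\sim(w',x)$ if $w^{-1}w'\in W_x$ (see Chapter 5 of \cite{Davis}). This space is connected and is a locally finite union of copies of $X$. The group $\G$ acts on it faithfully, properly discontinuously and cocompactly. Hence its piecewise hyperbolic length metric is complete. The map $\dev:\Uc\to\Qc$, $[w,x]\mapsto\rho(w)x$, is continuous and $\rho$-equivariant.

\begin{lemma}\label{lem:graph}
The map $\dev$ is a homeomorphism onto a spacelike graph $M$. In particular, $\rho$ is faithful.
\end{lemma}

\begin{proof}
Fix $x\in X$. Radial projection to the affine hyperplane $x+x^\perp$ is a $W_x$-equivariant chart of $\Qc$ near $x$, with values in $x^\perp$. It sends geodesics to lines, and it sends $X$ to $K_x$ near the origin. With $\nu$ as above, the projection along $\nu$ is $W_x$-equivariant and maps $K_x$ onto a fundamental chamber of $W_x$. Therefore $\dev$ maps a neighborhood of $[1,x]$ homeomorphically onto a neighborhood of $0$ in $W_xK_x$, which is the graph of a continuous piecewise linear map $x^\perp\cap\nu^\perp\to\R\nu$. The finitely many pieces are spacelike, so this map has Lipschitz constant less than $1$. Thus the directions of all chords of $W_xK_x$ lie in a compact set of spacelike directions.

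This has two consequences on a small neighborhood of $[1,x]$. First, the images of two distinct points are joined by a spacelike geodesic, so their product is less than $-1$. Second, since $\pr$ is smooth and the kernel of its differential at $x$ is timelike, $\pr\circ\dev$ is bi-Lipschitz there. By invariance of domain and the equivariance of this description, $\pr\circ\dev:\Uc\to\Hb^d$ is a local homeomorphism.

This local homeomorphism does not decrease lengths, and $\Uc$ is complete. So it is a covering map (Proposition I.3.28 of \cite{BH}), hence a homeomorphism. Thus $M=\dev(\Uc)$ is the graph of a map $\bar x\mapsto\theta$. By \eqref{eq:conformal}, this map strictly decreases distances locally. Subdividing geodesics of the hemisphere, we see that it does so globally.
\end{proof}

From now on we identify $\G$ with $\rho(\G)$ and $\Uc$ with $M$, and we let $\Cc$ be the boundary cone of $M$. Since $W_P$ is a special subgroup of $W$, part (1) of Theorem \ref{thm:closing} is proved.

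\begin{lemma}\label{lem:moussong}
The group $W$ does not contain two infinite sets of involutions such that every element of the first commutes with every element of the second.
\end{lemma}

\begin{proof}
Moussong's criterion \cite{Mou} says that a Coxeter group of finite rank is hyperbolic unless it has an irreducible affine special subgroup of rank at least $3$, or two infinite special subgroups with disjoint commuting generating sets.

If the elements of $T\subset S$ cross pairwise, then $W_T$ is a discrete subgroup of a compact group by (A1), so it is finite. Hence every $T$ with $W_T$ infinite contains an ultraparallel pair $s,s'$, for which $m_{ss'}=\infty$. This excludes the first obstruction in Moussong's criterion, and (A2) excludes the second. So all special subgroups of $W$ of finite rank are hyperbolic.

Suppose that there are two sets as in the statement. The group $\G$ is finitely generated and linear, hence virtually torsion-free. So each of the two sets generates a group containing an element of infinite order. We obtain an infinite group $A$ generated by finitely many involutions, and an element $g$ of infinite order centralizing $A$. Both lie in a special subgroup of finite rank. In this hyperbolic group, $\langle g\rangle$ has finite index in the centralizer of $g$. This centralizer therefore maps to $\Z$ with finite kernel. The kernel contains $A$, a contradiction.
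\end{proof}

\subsection{Absence of crowns}

Fix $x_0$ in the interior of $X$. We call \emph{roots} the elements of $W\cdot S$; they need not lie in $\Psi$. For a root $\alpha$, the zero set of $\ip\cdot\alpha$ on $M$ is the fixed set of $\sigma_\alpha$, which is a wall of $\Uc$. So the sign of $\ip\cdot\alpha$ is constant along any gallery of $\Uc$ which does not cross this wall. Say that $\alpha$ is \emph{positive} if $\ip{x_0}\alpha<0$. The two usual facts follow:
\begin{itemize}
\item[(R1)] for $s\in S$, the reflection $\sigma_s$ permutes the positive roots other than $s$;
\item[(R2)] for $w\in W$ and $x\in X$, the vector $wx-x$ is a non-negative linear combination of elements of $S$.
\end{itemize}
For (R2), argue by induction on the length of $w$: if $\sigma_sw$ is longer than $w$, then a minimal gallery from $X$ to $wX$ does not cross the wall of $s$, so $\ip{wx}s\leq0$.

\begin{lemma}\label{lem:infinite}
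Let $\xi,\eta\in\Cc$ be orthogonal and noncollinear. Then $\ip\alpha\xi>0$ for infinitely many positive roots $\alpha$.
\end{lemma}

\begin{proof}
Suppose that there are only finitely many such roots. If $\ip s\xi>0$ for some $s\in S$, then replacing $(\xi,\eta)$ by $(\sigma_s\xi,\sigma_s\eta)$ lowers their number, by (R1). So we may assume that $\ip s\xi\leq0$ for all $s\in S$.

The group $\G_X$ fixes $e$, preserves $\Cc$ and is cocompact on $X$. By (G2), there is therefore $C>0$ such that
\begin{equation}\label{eq:slope}
|\ip e\zeta|\leq-C\ip x\zeta\qquad\text{for all }x\in X\text{ and }\zeta\in\Cc.
\end{equation}
Put $y_t=x_0+t\xi$ for $t>0$, so that $-\ip{y_t}{y_t}=1+2t|\ip{x_0}\xi|$. Applying (G3) to $y_t$ and letting $t\to\infty$, we see that the supremum of the negative function $\ip\cdot\xi$ on $M$ is $0$. By (R2), we have $\ip{wx}\xi\leq\ip x\xi$ for $x\in X$ and $w\in W$. Hence there are $x_j\in X$ with $\ip{x_j}\xi\to0$.

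Now \eqref{eq:slope} gives $\ip e\xi=0$. So $\xi$ defines a point of $\partial\Hb^d$, and the $x_j$ converge to it, since they enter every horoball centered there. As $X$ is closed and convex, it contains the ray $\hat y_t=y_t/\sqrt{-\ip{y_t}{y_t}}$. We have $\ip{\hat y_t}\eta\to0$, so \eqref{eq:slope} also gives $\ip e\eta=0$. But two orthogonal isotropic vectors of the Lorentzian space $e^\perp$ are collinear, a contradiction.
\end{proof}

\begin{lemma}\label{lem:nocrown}
The cone $\Cc$ contains no crown.
\end{lemma}

\begin{proof}
If $\zeta,\zeta'\in\Cc$ are orthogonal and $\alpha$ is a root, then $\ip{\sigma_\alpha\zeta}{\zeta'}\leq0$ by (G1). This means that
\begin{equation}\label{eq:sameside}
\ip\alpha\zeta\ip\alpha{\zeta'}\geq0 .
\end{equation}
Suppose that $\xi,\xi',\eta,\eta'$ is a crown, and put $y=\xi+\xi'+\eta+\eta'$. The orthogonal complement of the crown is positive definite, so $\ip y\zeta<0$ for all $\zeta\in\Cc$. Hence $-\ip xy\to+\infty$ as $x$ leaves the compact subsets of $M$. If $\alpha$ is a positive root with $\ip\alpha y>0$, then $-\ip{\sigma_\alpha x_0}y<-\ip{x_0}y$. Since $W$ acts properly discontinuously on $M$, there are only finitely many such roots.

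Consider the sets of roots
$$
\mathcal R=\{\alpha\mid\ip\alpha\xi>0>\ip\alpha{\xi'}\},\qquad
\mathcal R'=\{\beta\mid\ip\beta\eta>0>\ip\beta{\eta'}\}.
$$
By \eqref{eq:sameside}, a root $\alpha\notin\mathcal R$ with $\ip\alpha\xi>0$ satisfies $\ip\alpha y>0$. So Lemma \ref{lem:infinite} shows that $\mathcal R$ is infinite, and likewise $\mathcal R'$ is infinite.

By \eqref{eq:sameside} again, the elements of $\mathcal R$ are orthogonal to $\eta,\eta'$, and those of $\mathcal R'$ are orthogonal to $\xi,\xi'$. Let $\alpha\in\mathcal R$ and $\beta\in\mathcal R'$. Since $\sigma_\beta$ fixes $\xi$ and $\xi'$, the root $\sigma_\beta\alpha$ lies in $\mathcal R$. Therefore
$$
0=\ip{\sigma_\beta\alpha}\eta=-2\ip\alpha\beta\ip\beta\eta .
$$
Thus $\ip\alpha\beta=0$, and $\sigma_\alpha$ commutes with $\sigma_\beta$. This contradicts Lemma \ref{lem:moussong}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:closing}]
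By Lemmas \ref{lem:graph} and \ref{lem:nocrown} and Proposition \ref{prop:crown}, the group $\G$ is strictly GHC-regular. In particular it is hyperbolic (see also Corollary 1.11 of \cite{BK}). It acts by isometries on the Cayley graph of $(W,S)$, with $\G_X$ fixing the identity vertex. So the $S$-length of $w\in W$ is at most a constant times its length with respect to a finite generating set of $\G$. On the special subgroup $W_P$, the $S$-length equals the $S_P$-length. Hence $W_P$ is undistorted in $\G$, that is, quasiconvex.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bourdon}}\label{sec:example}

Fix $d\geq4$ and $m,n\geq3$, and put $c=\cos\frac\pi m$. The field $F=\Q(\cos\frac\pi{2mn})$ is totally real and different from $\Q$. It contains the sines and cosines of all multiples of $\frac\pi m$ and $\frac\pi n$. Since $F$ is dense in $F\otimes_\Q\R$, there are arbitrarily large $\lambda\in F$ whose images under the non-identity embeddings all lie in $(-\frac12,\frac12)$. Fix such a $\lambda$, large in terms of $m$ and $n$, and define $h,t>0$ by
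$$
h^2=\frac{\lambda^2(1+c)-1}2,\qquad t^2=\frac{\lambda^2(1-c)-1}2 .
$$
Choose orthonormal vectors $f_0,f_1,g_0,g_1\in\R^d$. For $j\in\Z$ and $i\in\{0,1\}$, set
\begin{gather*}
u_j=\cos\tfrac{j\pi}m\,g_0+\sin\tfrac{j\pi}m\,g_1,\qquad
v_j=-\sin\tfrac{j\pi}m\,g_0+\cos\tfrac{j\pi}m\,g_1,\\
a_i=\lambda u_i+hz+(-1)^i\,te .
\end{gather*}
We have $\ip{a_i}{a_i}=\lambda^2-h^2-t^2=1$ and $\ip{a_0}{a_1}=\lambda^2c-h^2+t^2=0$. So $f_0,a_0,f_1,a_1$ are orthonormal. Let $\Phi=\Phi_0\cup\Phi_1\cup\Phi_2$ be the union of the three dihedral root systems
$$
\Phi_i=\{\cos\tfrac{k\pi}n\,f_i+\sin\tfrac{k\pi}n\,a_i\mid k\in\Z\}\quad(i=0,1),\qquad
\Phi_2=\{v_j\mid j\in\Z\}.
$$

\begin{proposition}\label{prop:admissible}
The set $\Phi$ is admissible.
\end{proposition}

\begin{proof}
Complete $f_0,f_1,g_0,g_1$ to an orthonormal basis of $\R^d$ and add the vector $hz$. In this basis of $e^\perp$, all traces have coordinates in $F$, and the form is $x_1^2+\dots+x_d^2-h^2x_{d+1}^2$. By the choice of $\lambda$, every non-identity embedding sends $h^2\in F$ to a negative number. This proves (A0).

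The systems $\Phi_0$ and $\Phi_1$ are orthogonal. Let $\alpha=\cos\vartheta\,f_i+\sin\vartheta\,a_i\in\Phi_i$. Then
$$
\ip\alpha{v_j}=\ip{\alpha^0}{v_j}=\lambda\sin\vartheta\,\sin\tfrac{(i-j)\pi}m,\qquad
\ip{\alpha^0}{\alpha^0}=1+t^2\sin^2\vartheta .
$$
So $\alpha$ is orthogonal to $v_j$ exactly when $\alpha=\pm f_i$ or $j\equiv i\pmod m$. In all other cases,
$$
\ip{\alpha^0}{v_j}^2-\ip{\alpha^0}{\alpha^0}
\geq\sin^2\tfrac\pi n\,\big(\lambda^2(1-c^2)-t^2\big)-1
\geq\tfrac12\lambda^2(1-c)\sin^2\tfrac\pi n-1>0 .
$$
Hence two vectors from different systems are either orthogonal or ultraparallel. Each system is stable under its own reflections and spans a positive definite plane, so (A1) follows.

Every ultraparallel pair consists of some $v_j$ and some $\alpha\in\Phi_i\smallsetminus\{\pm f_i\}$ with $i\in\{0,1\}$. The only elements of $\Phi_2$ orthogonal to such an $\alpha$ are $\pm v_i$. So if two ultraparallel pairs were orthogonal to each other, their members in $\Phi_2$ would be two orthogonal vectors of $\{\pm v_0,\pm v_1\}$. This is impossible because $m\geq3$, and (A2) follows.
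\end{proof}

Consider the following six elements of $\Phi$:
\begin{align*}
s_1&=f_0, & s_2&=-\cos\tfrac\pi n\,f_0+\sin\tfrac\pi n\,a_0, & s_3&=v_1,\\
s_6&=f_1, & s_5&=-\cos\tfrac\pi n\,f_1+\sin\tfrac\pi n\,a_1, & s_4&=-v_0 .
\end{align*}
We have $\ip{s_i}{s_{i+1}}<0$, and $\ip{s_i}{s_j}=0$ for $|i-j|\geq2$. Let $P$ be the set of $x\in\Hb^d$ with $\ip x{s_i}\leq0$ for all $i$, and write $\sigma_i=\sigma_{s_i}$.

\begin{proposition}\label{prop:chamber}
The set $P$ is a chamber of $\Phi$, and $S_P=\{s_1,\dots,s_6\}$. The Coxeter diagram of $W_P$ is
$$
\sigma_1\overset{n}{\text{------}}\sigma_2\overset{\infty}{\text{------}}\sigma_3\overset{m}{\text{------}}\sigma_4\overset{\infty}{\text{------}}\sigma_5\overset{n}{\text{------}}\sigma_6
$$
and $W_P$ has a subgroup of finite index isomorphic to $B_{2m,n}$.
\end{proposition}

\begin{proof}
Since $\lambda>h$, the three vectors in the table below define points of $\Hb^d$. The table gives the signs of their products with the $s_i$.
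$$
\begin{array}{c|cccccc}
 & s_1&s_2&s_3&s_4&s_5&s_6\\ \hline
z&0&-&0&0&-&0\\
\lambda z+hu_0&0&0&-&0&-&0\\
\lambda z+hu_1&0&-&0&-&0&0
\end{array}
$$
In each row, the four vectors marked $0$ have positive definite Gram matrix, so their traces are linearly independent. Thus $P$ has non-empty interior and each $s_i$ defines a facet of $P$. The pairs $\{s_1,s_2\}$, $\{s_5,s_6\}$ and $\{s_3,s_4\}$ are systems of simple roots of $\Phi_0$, $\Phi_1$ and $\Phi_2$, so $P$ is a chamber. The pairs $\{s_2,s_3\}$ and $\{s_4,s_5\}$ are ultraparallel, and the diagram follows from Theorem \ref{thm:closing}(1).

Let $A=\langle\sigma_1,\sigma_3,\sigma_4,\sigma_6\rangle$, a group of order $8m$. It acts on $B_{2m,n}$ as follows: $\sigma_4$ sends $r_i$ to $r_{-i}$, $\sigma_3$ sends $r_i$ to $r_{2-i}$, and $\sigma_1$ (resp.\ $\sigma_6$) inverts the $r_i$ with $i$ even (resp.\ odd) and fixes the others. The presentations show that the identity of $A$ and the assignments $\sigma_2\mapsto r_0\sigma_1$, $\sigma_5\mapsto r_1\sigma_6$ define a homomorphism $W_P\to B_{2m,n}\rtimes A$. Its inverse is given by
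$$
r_{2j}\mapsto(\sigma_3\sigma_4)^j\,\sigma_2\sigma_1\,(\sigma_3\sigma_4)^{-j},\qquad
r_{2j+1}\mapsto(\sigma_3\sigma_4)^j\,\sigma_5\sigma_6\,(\sigma_3\sigma_4)^{-j}.
$$
Hence $B_{2m,n}$ has index $8m$ in $W_P$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:bourdon}]
Theorem \ref{thm:bourdon} follows from Theorem \ref{thm:closing} and Propositions \ref{prop:admissible} and \ref{prop:chamber}. Taking $m=3$, we get for each $n\geq3$ an $\AdS^{d,1}$ strictly GHC-regular group $\G_n$ containing $B_{6,n}$ as a quasiconvex subgroup. By \eqref{eq:bourdon},
$$
1+\frac{\log(n-1)}{\log(2+\sqrt3)}\leq\Cdim\partial\G_n<\infty .
$$
So the quasi-isometry invariant $\Cdim\partial\G_n$ is unbounded and takes infinitely many values.
\end{proof}

\section{Proof of Theorem \ref{thm:universal}}

\subsection{Right-angled buildings}

Let $Y$ be the regular right-angled hexagon of $\Hb^2$ or the regular right-angled dodecahedron of $\Hb^3$. Denote by $\Hb$ the ambient space and by $o$ the center of $Y$. For $n\geq3$, let $B_n(Y)$ be the group with one generator of order $n$ for each facet of $Y$, where the generators of adjacent facets commute. For the hexagon, this is $B_{6,n}$. The group $B_n(Y)$ acts geometrically on a CAT$(-1)$ building $\Delta_n(Y)$, whose chambers $bY$, $b\in B_n(Y)$, are copies of $Y$ (see \cite{Bou} and Chapter 18 of \cite{Davis}).

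The reflections in the facets of $Y$ generate a tiling of $\Hb$. For each wall $H$ of this tiling, let $H^+$ be the open half-space bounded by $H$ and not containing $o$. A \emph{labeling} is a map $\ell$ from the set of walls to $\{1,\dots,n-1\}$. It defines an isometric embedding $\iota_\ell:\Hb\to\Delta_n(Y)$, whose image is an \emph{apartment}. Namely, suppose that a minimal gallery from $Y$ to a tile crosses the walls $H_1,\dots,H_j$, through facets corresponding to the generators $r_{i_1},\dots,r_{i_j}$. Then $\iota_\ell$ sends this tile to the chamber $bY$ with
$$
b=r_{i_1}^{\ell(H_1)}\cdots r_{i_j}^{\ell(H_j)},
$$
and we write $|b|=j$. By the normal form theorem for graph products \cite{Gre}, these apartments cover $\Delta_n(Y)$, and
$$
\iota_\ell(x)=\iota_{\ell'}(x')\iff x=x'\text{ and }\ell(H)=\ell'(H)\text{ whenever }x\in H^+ .
$$
The folding map $\varpi:\iota_\ell(x)\mapsto x$ is $1$-Lipschitz and preserves the distance to $o$. For each wall $H$, the label $\iota_\ell(x)\mapsto\ell(H)$ is a locally constant function on $\varpi^{-1}(H^+)$.

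\subsection{One-dimensional boundaries}

The \emph{$r$-components} of a metric space are the classes of the equivalence relation generated by being at distance at most $r$. A map $\varphi$ is \emph{Lipschitz light} if, for some $C\geq1$, it is $C$-Lipschitz and, for every $r>0$, the $r$-components of the preimage of any set of diameter at most $r$ have diameter at most $Cr$. We use three known results.
\begin{itemize}
\item The boundary of a hyperbolic group, with a visual metric, is doubling (see \cite{BS}), and its Nagata dimension equals its topological dimension (Buyalo--Lebedeva \cite{BL}).
\item If a metric space $(Z,d_Z)$ has Nagata dimension $k$, then $(Z,d_Z^{1/2})$ admits a Lipschitz light map to $\R^k$ (David \cite{David}).
\item A bi-Lipschitz embedding, for some visual metrics, from the boundary of an infinite hyperbolic group $G$ to the boundary of a proper geodesic hyperbolic space extends to a quasi-isometric embedding of $G$ (Bonk--Schramm \cite{BS}).
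\end{itemize}
The next proof colors the components of a Lipschitz light map. It is in the spirit of Cheeger--Kleiner \cite{CK} and of Buyalo--Dranishnikov--Schroeder \cite{BDS}.

\begin{proposition}\label{prop:embed}
Every hyperbolic group $G$ with $\dim\partial G\leq1$ embeds quasi-isometrically in $B_{6,n}$ for some $n$.
\end{proposition}

\begin{proof}
We may assume that $G$ is infinite. Let $Y$ be the hexagon, and give $\Sb^1=\partial\Hb^2$ the angular metric seen from $o$. By the first two results above, $Z=\partial G$ has a doubling visual metric of diameter at most $1$ for which there is a Lipschitz light map $\varphi:Z\to\Sb^1$, with some constant $C$. By the third, it is enough to find $n$ and a map $f:Z\to\partial\Delta_n(Y)$ whose Gromov products satisfy
\begin{equation}\label{eq:gromov}
\big(f(\zeta)\,|\,f(\zeta')\big)_o=-\log d_Z(\zeta,\zeta')+O(1).
\end{equation}

For a wall $H$, let $I_H\subset\Sb^1$ be the open arc at infinity of $H^+$ and let $r_H$ be its length. Then $\operatorname{dist}(o,H)=-\log r_H+O(1)$. By cocompactness of the tiling, every sufficiently long geodesic segment crosses a wall at an angle bounded away from zero. Applying this to segments of rays from $o$, we find $K\geq1$ with the following property:
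\begin{itemize}
\item[$(*)$] for all $\omega\in\Sb^1$ and $0<\varepsilon\leq1$, there is a wall $H$ such that $r_H\leq\varepsilon$ and $I_H$ contains the arc of radius $\varepsilon/K$ around $\omega$.
\end{itemize}

For each $H$, the $r_H$-components of $\varphi^{-1}(I_H)$ are $r_H$-separated and have diameter at most $Cr_H$. Since $Z$ is doubling, there is $n\geq3$, independent of $H$, such that they can be colored with $1,\dots,n-1$ so that distinct components at distance at most $2CKr_H$ get distinct colors. For $\zeta\in Z$, choose a labeling $\ell_\zeta$ which gives each wall $H$ with $\varphi(\zeta)\in I_H$ the color of the component of $\zeta$. Let $\gamma_\zeta$ be the image under $\iota_{\ell_\zeta}$ of the ray from $o$ to $\varphi(\zeta)$, and let $f(\zeta)$ be its endpoint.

Let $\zeta\neq\zeta'$, and put $\delta=d_Z(\zeta,\zeta')$ and $T=-\log\delta$. A wall $H$ crossed before time $T-O(1)$ by both rays of $\Hb^2$ has $r_H\geq\delta$, so $\ell_\zeta(H)=\ell_{\zeta'}(H)$. Up to that time, $\gamma_\zeta$ and $\gamma_{\zeta'}$ therefore lie in a common apartment, in which they make an angle at most $C\delta$. This proves the inequality $\geq$ in \eqref{eq:gromov}.

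For the reverse inequality, put $\varepsilon=\delta/(2C)$. If $\varphi(\zeta)$ and $\varphi(\zeta')$ are at distance at least $\varepsilon/(2K)$, then we are done, because $\varpi$ does not decrease Gromov products based at $o$. Otherwise, let $H$ be the wall given by $(*)$ for $\omega=\varphi(\zeta)$. The points $\varphi(\zeta)$ and $\varphi(\zeta')$ both lie in $I_H$, at distance at least $\varepsilon/(2K)$ from its ends. So at some time $T'=T+O(1)$, both rays of $\Hb^2$ are in $H^+$ and at distance at least $1$ from $H$. Since $Cr_H<\delta\leq2CKr_H$, we have $\ell_\zeta(H)\neq\ell_{\zeta'}(H)$. Every path from $\gamma_\zeta(T')$ to $\gamma_{\zeta'}(T')$ must thus leave $\varpi^{-1}(H^+)$, and these points are at distance at least $2$. In a CAT$(-1)$ space, this gives $(f(\zeta)\,|\,f(\zeta'))_o\leq T'+O(1)$.
\end{proof}

\subsection{Two-dimensional boundaries}

The obstruction in dimension two comes from the fact that $\Or_{d,2}(\R)$ has real rank two. We combine it with a length--area argument for random apartments, modeled on the lower bound in \cite{Bou}.

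\begin{proposition}\label{prop:noembed}
Let $Y$ be the dodecahedron, $d\geq2$ and $n>12^{2d-1}+1$. Then $B=B_n(Y)$ does not embed quasi-isometrically in any $\AdS^{d,1}$ strictly GHC-regular group.
\end{proposition}

\begin{proof}
Suppose that $f:B\to\G$ is such an embedding, with $f(1)=1$. It induces a topological embedding $\partial f:\partial\Delta_n(Y)\to\partial\G=\Lambda$. For $b\in B$, let $O(b)$ be the set of endpoints of the rays from $o$ which meet $bY$. Let $E(b)$ be the set of vectors of Euclidean norm $1$ in $\R^{d+2}$ which represent points of $\partial f(O(b))$. We write $\|\gamma\|$ for the operator norm of either lift of $\gamma$ to $\Or_{d,2}(\R)$.

\medskip

First, we claim that there is $C>0$ such that the projection of $E(b)$ to each coordinate plane of $\R^{d+2}$ has area at most $C\|f(b)\|^{-1}$. We use the following standard property of $P_1$-Anosov subgroups (see \cite{GGKW}): if $\gamma_j^{-1}$ converges to $[\eta_-]\in\partial\G$, then every limit point of $\gamma_j/\|\gamma_j\|$ has kernel $\eta_-^\perp$.

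Let $\gamma=f(b)$ and $\xi\in E(b)$. By the Morse lemma, the Gromov product in $\G$ of $\gamma^{-1}$ and $[\gamma^{-1}\xi]$ is bounded, independently of $b$ and $\xi$. So along a sequence with $\gamma\to\infty$, these two points cannot have the same limit. As $\Lambda$ is acausal, the property above and compactness give $C_0>0$ with
$$
|\gamma^{-1}\xi|\leq C_0\|\gamma\|^{-1}\qquad\text{for all }b\in B\text{ and }\xi\in E(b).
$$
At most two singular values of $\gamma$ exceed $1$. Hence $\xi=\gamma(\gamma^{-1}\xi)$ lies within $C_0\|\gamma\|^{-1}$ of a two-dimensional subspace which depends only on $\gamma$. So $E(b)$ lies in the $2C_0\|\gamma\|^{-1}$-neighborhood of a great circle, and the claim follows.

\medskip

Second, we claim that there is an apartment $\mathcal A$ with
\begin{equation}\label{eq:summable}
\sum_{bY\subset\mathcal A}\|f(b)\|^{-1}<\infty .
\end{equation}
The Haar volume of $\{g\in\Or_{d,2}(\R)\mid\|g\|\leq R\}$ is $O(R^{2d-1})$, because the sum of the positive restricted roots is $d\mu_1+(d-2)\mu_2\leq(2d-2)\mu_1$, where $\mu_1=\log\|g\|$. Since $\G$ is discrete and the fibers of $f$ have bounded size, $\sum_b\|f(b)\|^{-p}$ is finite for $p=2d$. Let $p'=p/(p-1)$, and choose the labels of the walls independently and uniformly at random. The chamber $bY$ lies in the resulting apartment with probability $(n-1)^{-|b|}$. There are at most $12^j(n-1)^j$ elements with $|b|=j$, so
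$$
\sum_{b\in B}(n-1)^{-p'|b|}\leq\sum_{j\geq0}\Big(12\,(n-1)^{-1/(2d-1)}\Big)^j<\infty .
$$
By H\"older's inequality, the sum in \eqref{eq:summable} has finite expectation. This proves the claim.

\medskip

Let $E\subset\R^{d+2}$ be the set of vectors of Euclidean norm $1$ representing points of $\partial f(\partial\mathcal A)$. It is a double cover of a $2$-sphere. Each point of $E$ lies in $E(b)$ for infinitely many chambers $bY\subset\mathcal A$. By the two claims, the projection of $E$ to each coordinate plane has area zero. So almost every translate of $E$ consists of points with at most one rational coordinate. But the set of such points has topological dimension $1$ (see \cite{HW}), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
If $d\geq4$ and $k=1$, then (1) follows from Proposition \ref{prop:embed} and Theorem \ref{thm:bourdon}. If $d\leq3$, then (1) fails for $G=B_{6,3}$, because the Menger curve does not embed in $\Sb^2$. Finally, the group $B$ of Proposition \ref{prop:noembed} is virtually torsion-free and acts geometrically on a contractible $3$-complex. So $\dim\partial B\leq2$ by Bestvina--Mess \cite{BeM}, and (1) fails for all $k\geq2$.
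\end{proof}

\section{Proof of Theorem \ref{thm:disconnected}}

The idea is that the group $W_P$ of Section \ref{sec:example} determines a time orientation which cannot change under deformation. We place several copies of $W_P$ in a single group, and reverse their time orientations independently.

\begin{proof}[Proof of Theorem \ref{thm:disconnected}]
Take $\Phi$ and $P$ as in Section \ref{sec:example}, with $m=3$ and $n=4$. Let $u$ be the unit bisector of $u_0$ and $u_1$. The vector $\zeta=z-\frac12(f_0+f_1)+\frac1{\sqrt2}u$ is isotropic and has negative product with $s_1,s_3,s_4,s_6$. For $i=2,5$, we have
$$
\ip\zeta{s_i}=\tfrac12\cos\tfrac\pi n+\sin\tfrac\pi n\,\Big(\tfrac\lambda{\sqrt2}\cos\tfrac\pi{2m}-h\Big).
$$
This is also negative for large $\lambda$, since $h^2=\lambda^2\cos^2\frac\pi{2m}-\frac12$. So there is a closed half-space $J\subset\Hb^d$ whose complement lies in the interior of $P$. It contains $H_\alpha$ for every $\alpha\in\Phi$. The isometries of $\Hb^d$ defined over $F$ are dense, so we can choose $k$ of them, $\gamma_1,\dots,\gamma_k$, such that the half-spaces $\gamma_jJ$ are pairwise at positive distance.

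Let $\tau\in\Or_{d,2}(\R)$ fix $e^\perp$ pointwise and send $e$ to $-e$. For $\epsilon\in\{0,1\}^k$, put
$$
\Phi^\epsilon=\bigcup_{j=1}^k\tau^{\epsilon_j}\gamma_j\Phi .
$$
Vectors from different copies of $\Phi$ are ultraparallel, and in particular not orthogonal. So $\Phi^\epsilon$ is admissible. It has the chamber $\bigcap_j\gamma_jP$, whose facets are all the facets of the $\gamma_jP$.

Apply the construction of Section \ref{sec:closing} to all the $\Phi^\epsilon$, with the same $\Lc$, $\mathcal B$ and $N$. The traces do not depend on $\epsilon$, so neither do $X$ and $\G_X$. Two facets of $X$ which meet have types in the same copy of $\Phi$, so by \eqref{eq:rigid} the Coxeter matrix of $W$ does not depend on $\epsilon$ either. We obtain a single hyperbolic group $\G=W\rtimes\G_X$, of virtual cohomological dimension $d$, with $2^k$ strictly GHC-regular representations $\rho_\epsilon$.

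\medskip

Let $\mathcal X_\epsilon$ be the set of representations in $\mathrm{Hom}(\G,\PO_{d,2}(\R))$ which can be joined by a path to a conjugate of $\rho_\epsilon$. It is open, closed and invariant under conjugation. By Barbot \cite{Bar} and Theorem 1.3 of \cite{BK}, convex cocompactness in $\AdS^{d,1}$ is an open and closed condition on representations of $\G$. In particular, every $\rho\in\mathcal X_\epsilon$ has finite kernel and discrete image.

Fix $j$, and consider the six generators of the $j$-th copy of $W_P$. The restriction of a representation to a finite subgroup is constant up to conjugation along a path. So every $\rho\in\mathcal X_\epsilon$ sends these generators to the reflections in unit vectors $s_1,\dots,s_6$, which can be chosen continuously along paths, and only the products $\ip{s_2}{s_3}$ and $\ip{s_4}{s_5}$ can vary. These two products stay at most $-1$, since otherwise an element of infinite order would be sent to a rotation. The conditions $\ip{s_i}{s_{i+1}}<0$ determine the six vectors up to a common sign.

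Let $w$ be the orthogonal projection of $s_3$ to $\{s_1,s_2\}^\perp$, and let $w'$ be that of $s_4$ to $\{s_5,s_6\}^\perp$. Then
$$
\ip ww=1-2\ip{s_2}{s_3}^2\leq-1,\quad
\ip{w'}{w'}=1-2\ip{s_4}{s_5}^2\leq-1,\quad
\ip w{w'}=-\tfrac12 .
$$
So $(w,w')$ is a basis of a negative definite plane, and it projects to a basis of $\mathrm{span}(z,e)$. Let $\omega_j(\rho)=\pm1$ be the orientation of this basis. It does not depend on the common sign of the $s_i$, and it is constant along paths. The space of oriented negative definite planes has two components, so conjugating $\rho$ multiplies all the $\omega_j(\rho)$ by the same sign.

Finally, $\omega_j(\rho_\epsilon)=(-1)^{\epsilon_j}\omega_j(\rho_0)$. Hence the $2^{k-1}$ sets $\mathcal X_\epsilon$ with $\epsilon_1=0$ are pairwise disjoint. Each contains a strictly GHC-regular representation, so $\chi^{\mathrm s}(\G,\PO_{d,2}(\R))$ has at least $2^{k-1}\geq k$ connected components.
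\end{proof}

\end{document}
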